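# Linear spectral statistics of large random covariance matrices: the optimal Sobolev exponent in the bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n=\frac1nR_n^{1/2}X_nX_n^*R_n^{1/2}$, where $X_n$ is an $N\times n$ matrix of i.i.d. standardized entries with a finite fourth moment and $N$ is comparable to $n$. Najim and Yao proved that $\operatorname{tr}f(S_n)$ has Gaussian fluctuations for $f\in C^3_c$, and computed its bias for $f\in C^{18}_c$. We show that, in the bulk of the spectrum, both results hold for $f\in H^s$ with any $s>1/2$. They follow from a second moment bound in which the exponent $1/2$ cannot be lowered. The entries need only four moments and may be discrete. The matrix $R_n$ need not be diagonal or convergent. We assume that its inverse is bounded, and that either the model is real or $\mathbb EX_{11}^2=0$.

## 1. Introduction

### The model

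Let $R_n$ be a deterministic positive definite $N\times N$ matrix and let $S_n$ be as above. Denote by $\mathcal F_n$ the deterministic equivalent of the spectral distribution of $S_n$. We study
$$L_n(f)=\operatorname{tr}f(S_n)-N\int f\,d\mathcal F_n .$$
Bai and Silverstein [1] proved a CLT for analytic $f$ and entries with a Gaussian fourth moment. Najim and Yao [15] allowed any finite fourth moment. They showed that $L_n(f)-\mathbb EL_n(f)$ approaches a sequence of Gaussian laws when $f\in C_c^3$, and identified $\mathbb EL_n(f)$ when $f\in C_c^{18}$.

### Test functions of low regularity

In the bulk, the limiting variance behaves like the squared $H^{1/2}$ norm of $f$. For invariant ensembles, Johansson [9] conjectured that finiteness of this variance is enough for the CLT.

For $R_n=I_N$, Shcherbina [17] reached $H^s$ with $s>3/2$. Under stronger moment and structural assumptions, $C^2$ functions and general populations are treated in [12], and in [4] for $N\gg n$. For Wigner matrices, Sosoe and Wong [19] reached $s>1$. Landon and Sosoe [11] reached $s>1/2$ in the bulk, for entries with a smooth sub-Gaussian density; theirs is the result closest to ours. Exactly solvable ensembles are studied in [7, 10, 21].

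We prove that
$$\mathbb E|L_n(f)|^2\le C\|f\|_{H^s}^2,\qquad s>1/2,$$
for $f$ supported in the bulk, with a general population and only four moments. The CLT and the bias formula of [15] then extend to these functions. In particular they hold for bulk functions that are Hölder of any order greater than $1/2$, which may be nowhere differentiable and of unbounded variation. We do not lower the regularity required at the edges.

### Three ranges of frequencies

As in [11, 19], we split $f$ into dyadic pieces of frequency $K$.

For $K$ below a small power of $n$, we expand the log-determinant column by column. The large entries contribute a function that is analytic in the energy, and an oscillating test function barely sees it.

For $K$ up to slightly more than $n$, we use an exact formula for the average over $m$ Gaussian columns. This average is a smooth function of the energy plus an oscillation of amplitude about $m^{-1/2}$. That amplitude is just small enough to sum the errors in a Lindeberg replacement (see [3]). The formula is of the type produced by supersymmetry [16]. We derive it from the identity for expected characteristic polynomials in [14].

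For larger $K$, the argument of [11] uses the smoothness of the entries. Instead, we express the eigenvalue counting function through a few quadratic forms. Götze's symmetrization [6], applied to sparse sets of coordinates in the spirit of [2], controls their characteristic functions almost up to $K=n^2$. Beyond that frequency the Cauchy–Schwarz inequality suffices.

The local law needed throughout is proved by the method of characteristics [8, 20]; see [13] for a recent use of this method for covariance matrices.

## 2. General background

### 2.1. Assumptions

**Assumption A-1.** The entries of $X_n$ are i.i.d. copies of a variable $X$ with $\mathbb EX=0$, $\mathbb E|X|^2=1$ and $\mathbb E|X|^4<\infty$.

**Assumption A-2.** For some constant $C_0$, we have $C_0^{-1}\le N/n\le C_0$ and $C_0^{-1}\le R_n\le C_0$.

**Assumption A-3.** Put $\mathcal V=\mathbb EX^2$. Either $X$ and $R_n$ are real (the real case, $\mathcal V=1$), or $\mathcal V=0$ (the complex case).

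**Assumption A-4.** The density of $\mathcal F_n$ is at least $C_0^{-1}$ on a fixed compact interval $J\subset(0,\infty)$.

We fix a compact interval $I$ in the interior of $J$. Test functions are real. Constants may depend on $C_0$, $I$, $J$, the law of $X$ and the exponents being used. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

A quantity is *negligible* if it is $O(n^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $U\prec V$ if $|U|\le n^\delta V$ w.o.p. for every $\delta>0$. We discard exceptional events without comment when the variables involved, or their conditional second moments, are polynomially bounded.

### 2.2. Results for smooth functions

The Stieltjes transform $t_n$ of $\mathcal F_n$ solves
$$t_n(z)=\frac1N\operatorname{tr}\Big(\big(1-\tfrac Nn-\tfrac Nn zt_n(z)\big)R_n-z\Big)^{-1}.$$
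We use three facts from [15].

**(F1)** For $0<\operatorname{Im}z\le1$ (Propositions 6.4, 7.1 and 7.2 there),
$$\|\operatorname{tr}(S_n-z)^{-1}-Nt_n(z)\|_{L^2}\le C(1+|z|)^C(\operatorname{Im}z)^{-C}.$$
By the Helffer–Sjöstrand formula, $\|L_n(f)\|_{L^2}$ is therefore bounded by a fixed Schwartz seminorm of $f$.

**(F2)** There are an explicit nonnegative quadratic form $\Theta_n$ and an explicit linear form $\mathcal B_n$, bounded in $n$ for each fixed $f$, such that (Theorems 2 and 3 there)
$$d_{\mathcal{LP}}\big(L_n(f)-\mathbb EL_n(f),\,\mathcal N(0,\Theta_n(f))\big)\to0\qquad(f\in C^3_c),\tag{2.1}$$
$$\mathbb EL_n(f)-\mathcal B_n(f)\to0\qquad(f\in C_c^{18}).\tag{2.2}$$
Here $d_{\mathcal{LP}}$ is the Lévy–Prohorov distance.

**(F3)** Replacing $(N,n,R_n)$ by $(qN,qn,I_q\otimes R_n)$ does not change $\mathcal F_n$, $\Theta_n$ or $\mathcal B_n$ (Section 2.6 there).

### 2.3. Rescaled resolvents and deterministic equivalents

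We use units in which the eigenvalue spacing is of order one. Write $R=R_n$, $B=R^{-1}$ and $\mathsf S=nS_n$. Let $\xi_1,\dots,\xi_n$ be the columns of $X_n$, and put $W_j=\sum_{i\le j}\xi_i\xi_i^*$. For Hermitian $W$, set
$$G_W(z,t)=(W+t-zB)^{-1},\qquad h(z,t)=\lambda_{\min}(\operatorname{Im}z\,B-\operatorname{Im}t).$$
Thus $\operatorname{tr}(\mathsf S-z)^{-1}=\operatorname{tr}BG_{W_n}(z,0)$. If $h=h(z,t)>0$, then $G=G_W(z,t)$ satisfies
$$\|G\|\le h^{-1},\qquad GG^*\le h^{-1}\operatorname{Im}G,\qquad G^*G\le h^{-1}\operatorname{Im}G.\tag{2.3}$$
Let $(\mu_i,u_i)$ be the eigenpairs of $R^{1/2}WR^{1/2}$. If $x$ is real and $|z-x|+|t|\le Ch$, the resolvent identity gives
$$\|u_i^*R^{-1/2}G\|+\|GR^{-1/2}u_i\|\le\frac C{|\mu_i-x|+h}.\tag{2.4}$$

Put $b(z)=1-\frac Nn-\frac Nn\frac znt_n(z/n)$ and $M(z)=(nb(z)-zB)^{-1}$. The canonical equation gives
$$1/b=1+\operatorname{tr}M,\qquad \operatorname{tr}BM(z)=\tfrac Nnt_n(z/n).$$
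For $x\in nJ$ the boundary value $b(x)$ exists [18], and $\operatorname{Im}b(x)\le-c$ by A-4. Taking imaginary parts gives $n\|bM\|_2^2=1$. Since $\operatorname{tr}bM=1-b$, we obtain $|b|\le C$ and
$$1-\operatorname{Re}\,n\operatorname{tr}(bM)^2=2n\|\operatorname{Im}(bM)\|_2^2\ge\tfrac{2n}N(\operatorname{Im}b)^2 .$$
Hence $|1-j\operatorname{tr}(bM)^2|\ge c$ for $0\le j\le n$. By the implicit function theorem, the equation
$$1/b_j=1+\operatorname{tr}M_j,\qquad M_j=(jb_j+t-zB)^{-1},$$
has a unique solution $b_j(z,t)$ near $b(x)$ on the domain
$$|z-x|\le cn,\qquad|t-(n-j)b(x)|\le cn,\qquad x\in nJ.\tag{2.5}$$
This solution is holomorphic, its first derivatives are $O(1/n)$, and $\operatorname{Im}b_j\le-c$. In particular $b(z)=b_n(z,0)$ extends holomorphically across $nJ$, and $b_j(z,(n-j)b(z))=b(z)$.

## 3. Statement of the CLT for Sobolev functionals

**Theorem 1.** *Assume A-1 to A-4 and let $s>1/2$. There is a constant $C$ such that, for all $n$ and all $f\in H^s(\mathbb R)$ supported in $I$,*
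$$\mathbb E|L_n(f)|^2\le C\|f\|_{H^s}^2 .$$

**Theorem 2.** *Assume A-1 to A-4. Let $f=\varphi+\psi$, where $\varphi\in C_c^3$ and $\psi\in H^s$ is supported in $I$, with $s>1/2$. Then $\Theta_n(f)$ is well defined by continuity in $\psi$, it is bounded in $n$, and (2.1) holds.*

*If $\varphi\in C_c^{18}$, in particular if $\varphi=0$, the same is true of $\mathcal B_n(f)$ and (2.2). In that case*
$$d_{\mathcal{LP}}\big(L_n(f),\,\mathcal N(\mathcal B_n(f),\Theta_n(f))\big)\to0 .$$

**Remark 3.1.** The range $s>1/2$ in Theorem 1 is exact. For $R_n=I_N$, $N=n$ and Gaussian entries, the limiting variance of a smooth function supported in $I$ dominates its squared $H^{1/2}$ norm. This excludes $s<1/2$. For entries $\pm1$ and large $n$, some interior point of $I$ is an eigenvalue with positive probability. A nonnegative smooth function of $H^{1/2}$ norm one can be arbitrarily large at that point. This excludes $s=1/2$.

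Let $f=\sum_{K=1,2,4,\dots}f_K$ be a smooth Littlewood–Paley decomposition, with $\hat f_K$ supported in $K/2\le|\alpha|\le2K$ for $K\ge2$.

**Proposition 3.2.** *For every $\tau>0$ and every $f\in L^2$ supported in $I$,*
$$\|L_n(f_K)\|_{L^2}\le CK^{1/2+\tau}\|f_K\|_2+CK^{-1}\|f\|_2 .$$

The proof occupies Sections 4 to 7.

*Proof of Theorems 1 and 2.* Summing Proposition 3.2 over $K$, with $\tau<s-1/2$, gives Theorem 1.

Now enlarge $I$ slightly and let $\psi$ be smooth and supported in it. Apply Theorem 1 and (F2) to the replicated models of (F3), and let $q\to\infty$. Fatou's lemma gives
$$\mathcal B_n(\psi)^2+\Theta_n(\psi)\le C\|\psi\|_{H^s}^2$$
uniformly in $n$. Both forms therefore extend by continuity. Replacing a general $\psi$ by a mollification changes $L_n(f)$ in $L^2$, and changes $\Theta_n(f)^{1/2}$ and $\mathcal B_n(f)$, by arbitrarily small amounts, uniformly in $n$. Theorem 2 follows from (F2). ∎

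In proving Proposition 3.2 we may assume that $\tau<1$, that $n$ is large and, by (F1), that $K$ is large. Following [19], define $g_K$ by $\hat g_K=e^{|\alpha|/K}\hat f_K$. Then $f_K$ is the Poisson integral of $g_K$ at height $1/K$, and $\|g_K\|_2\le C\|f_K\|_2$. Outside any fixed neighbourhood of $I$,
$$|f_K(x)|+|g_K(x)|\le C_pK^{-p}(1+|x|)^{-p}\|f\|_2\quad\text{for all }p.\tag{3.1}$$
Choose a smooth $\chi_0$ supported in $J$ and equal to one near $I$. Put
$$g(x)=(\chi_0g_K)(x/n),\qquad\eta=n/K,\qquad z=x+\mathrm i\eta .$$
By (F1) and (3.1), up to an error $O(K^{-1}\|f\|_2)$ in $L^2$,
$$L_n(f_K)=\frac1\pi\operatorname{Im}\int g(x)\big[\operatorname{tr}(\mathsf S-z)^{-1}-\operatorname{tr}BM(z)\big]dx.\tag{3.2}$$
From now on we normalize $\|f_K\|_2=1$, so that
$$\|g\|_2^2\le Cn,\qquad\|g'\|_2^2\le CK^2/n,\qquad\|g'\|_1\le CK.$$
Suppose that $u$ is holomorphic, possibly Hilbert space valued, and bounded by one within distance $\rho\le n$ of $nJ+\mathrm i\eta$. Since $g_K$ is $K^{-p}$ times the $p$th derivative of a function with $L^2$ norm at most $C_p$, integration by parts gives
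$$\Big\|\int g(x)u(z)\,dx\Big\|+\rho\Big\|\int g'(x)u(z)\,dx\Big\|\le C_p\,n(\eta/\rho)^p .\tag{3.3}$$

## 4. A local law under four moments

Fix $0<\varepsilon\le10^{-4}$ and put $\nu=n^{10\varepsilon}$. Call a column *heavy* if one of its entries exceeds $n^{1/2-\varepsilon}$ in modulus. W.o.p. there are at most $n^{5\varepsilon}/2$ heavy columns. Conditionally on their positions and values, the other columns have i.i.d. entries bounded by $n^{1/2-\varepsilon}$. These entries have mean $O(n^{-3/2+3\varepsilon})$, and their second moments differ from those of $X$ by $O(n^{-1+2\varepsilon})$. We call such columns *light*. A *Gaussian* column is standard real or standard complex, according to A-3.

Suppose that $\xi,\xi'$ are independent, with i.i.d. entries distributed as $X$ conditioned on $|X|\le\varkappa$, where $n^{1/3}\le\varkappa\le n^{1/2}$. Bernstein's inequality and its analogue for $U$-statistics of order two [5] give, for deterministic $v$ and $A$,
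$$\begin{aligned}|v^*\xi|&\prec\|v\|+\varkappa\max_a|v_a|,\\ |\xi^*A\xi-\operatorname{tr}A|+|\xi^*A\xi'|&\prec\|A\|_2+\varkappa\max_a(\|Ae_a\|+\|A^*e_a\|)+\varkappa^2\max_{a,c}|A_{ac}|.\end{aligned}\tag{4.1}$$
The same bounds hold for Gaussian columns.

**Proposition 4.1.** *Let $W$ be the sum of $\xi\xi^*$ over $j\le n$ independent columns. Suppose that at most $n^{5\varepsilon}$ of them are arbitrary deterministic vectors and that the others are light or Gaussian. Then w.o.p., for all $(z,t)$ in (2.5) with $h=h(z,t)\ge\nu$, the matrix $G=G_W(z,t)$ satisfies*
$$|\operatorname{tr}(G-M_j)|\le\frac{Cn^{6\varepsilon}}h,\qquad\max_{a,c}|G_{ac}|\le\frac Cn,\qquad\sum_a|(G-M_j)_{aa}|^2\le Cn^{-1-2\varepsilon}.$$

*Proof.* By a grid argument it suffices to fix $(z,t)$. Place the $r$ deterministic columns first. Write $b=b_j(z,t)$ and $\beta=-\operatorname{Im}b$. For $r\le i\le j$, put
$$G_i=(W_i+(j-i)b+t-zB)^{-1},\qquad h_i=h+(j-i)\beta,\qquad\delta_i=\operatorname{tr}(G_i-M_j).$$
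Since $h_r\ge cn$, we have $\|G_r\|\le C/n$, and $G_r-M_j$ has trace norm at most $Cr/n$. Stop when $|\delta_i|>n^{6\varepsilon}/h_i$ or when an entry of $G_i-G_r$ exceeds $n^{-1-\varepsilon}$.

Before that time, put $G=(G_i^{-1}-b)^{-1}$ and $\xi=\xi_{i+1}$. Then
$$G_{i+1}-G_i=bG^2-\frac{G\xi\xi^*G}{1+\xi^*G\xi}-b^2G^2G_i.\tag{4.2}$$
By (2.3), the matrices $A=G$ and $A=h_iG^2$ have entries $O(1/n)$, and their rows and columns have squared norm $O(1/(nh_i))$. By (4.1), w.o.p. $|\xi^*A\xi-\operatorname{tr}A|\le n^{-\varepsilon}$, so the denominator in (4.2) is $1/b+o(1)$. Also $|(G\xi)_a|^2+|(\xi^*G)_a|^2\prec n^{-1-2\varepsilon}$.

Each entry of (4.2) is thus $\prec n^{-1-2\varepsilon}$. Its conditional variance is $O((nh_i)^{-2})$, and its conditional mean is $O\big((nh_i)^{-1}(|\delta_i|+h_i^{-1/2})\big)$. By Freedman's inequality, the entries of $G_i-G_r$ are $\prec n^{-1-2\varepsilon}$ up to and including the stopping time.

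The trace of (4.2) is $O(1/h_i)$ and has conditional variance $O(h_i^{-3})$. Expanding the denominator to second order shows that its conditional mean is
$$\Big(b-\frac1{1+\operatorname{tr}G}\Big)\operatorname{tr}G^2+O\big(h_i^{-2}+n^{-1+2\varepsilon}h_i^{-1}\big)=a_i\delta_i+O(n^{2\varepsilon}h_i^{-2}).$$
Here (2.3) and the identity $|b|^2\operatorname{Im}\operatorname{tr}M_j=\beta$ give
$$|a_i|\le\frac\beta{h_{i+1}}\Big(1+\frac{Cn^{6\varepsilon}}{h_i}\Big).$$
By Freedman's inequality, $\delta_i-\sum_{l<i}a_l\delta_l\prec n^{5\varepsilon}/h_i$. Since $\prod_{l\le p<i}(1+|a_p|)\le Ch_l/h_i$, Gronwall's lemma gives $\delta_i\prec n^{5\varepsilon}/h_i$. So w.o.p. the process never stops, and the three bounds follow at $i=j$. ∎

We call $W$ *good* if it satisfies these bounds. In particular every $W_j$ is good w.o.p.

For good $W$ we have $\operatorname{Im}\operatorname{tr}G\asymp1$, which yields eigenvalue counts. Suppose that $n-j\le cn$, that $x\in nJ$, and that $t$ is real with $|t|\le cn$. Each of the matrices $R^{1/2}WR^{1/2}-x$ and $W+t-xB$ then has
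$$\begin{gathered}\text{at most }C(d+\nu)\text{ eigenvalues in }[-d,d]\quad(d>0),\\ \text{at least }cd\text{ eigenvalues in }[-Cd,Cd]\quad(C\nu\le d\le cn).\end{gathered}\tag{4.3}$$

## 5. Proof of Proposition 3.2 (low frequencies)

Here $K\le n^{10^{-5}}$, and we take $\varepsilon=10^{-4}$. The columns have their original law and order. Put
$$b=b(z),\qquad H_j=W_j+(n-j)b-zB,\qquad G_j=(H_j-b)^{-1}.$$
The $z$-derivative of $\log\det H_0+n(b-1-\log b)$ is $-\operatorname{tr}BM$. Hence the right side of (3.2) equals $\pi^{-1}\int g'\,\Xi\,dx$, where
$$\Xi=\operatorname{Im}\big[\log\det H_n-\log\det H_0-n(b-1-\log b)\big].$$
Write $\xi=\xi_{j+1}$ and $\delta_j=\operatorname{tr}(G_j-M)$. Decompose $b(1+\xi^*G_j\xi)=1+d_j+e_j+v_j$, with
$$d_j=b\sum_aM_{aa}(|\xi_a|^2-1),\qquad e_j=b\sum_{a\ne c}(G_j)_{ac}\bar\xi_a\xi_c .$$
Telescoping the determinants gives, w.o.p.,
$$\Xi=\sum_{j<n}\Big[\arg(1+d_j+e_j+v_j)-\operatorname{Im}b\delta_j+\tfrac12\operatorname{Im}b^2\operatorname{tr}G_j^2\Big]+O(K^2/n).\tag{5.1}$$
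Let $\mathbb E_j$ denote expectation given the first $j$ columns. When $W_j$ is good,
$$\mathbb E_j|d_j|^2\le C/n,\qquad\mathbb E_j|e_j|^4\le C(K/n)^2,\qquad\mathbb E_j|v_j|^2\le Cn^{-1-2\varepsilon}.$$
Moreover $\mathbb E_jv_j=b\delta_j$ and $\mathbb E_je_jd_j=0$.

W.o.p. $\|\xi\|^2\ge N/2$. Since $\operatorname{Im}M\ge c/n$, on this event $\operatorname{Im}((1+d_j)/b)\ge c$ throughout a complex $cn$-neighbourhood of $nJ$. Off the event, we interpret $\log(1+d_j)$ as zero. Drop the index $j$ and put
$$\varrho=\arg(1+d+e+v)-\arg(1+d)-\operatorname{Im}(e+v).$$
Use Taylor's formula when $e$ and $v$ are small, and the boundedness of the arguments otherwise. On the event above, this gives
$$|\varrho|\le C|e+v|\min(1,|d|+|e+v|),$$
$$\big|\varrho+\operatorname{Im}(\tfrac12e^2+ed)\big|\le C\big(|e|^3+|e|^2|d|+|e|\min(|d|,|d|^2)+|v|(|v|+|e|+|d|)\big).$$
By Hölder's inequality, $\mathbb E_j\varrho^2\le Cn^{-1-2\varepsilon}$ and
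$$\mathbb E_j\varrho=-\tfrac12\operatorname{Im}\mathbb E_je^2+O(K^{3/2}n^{-1-\varepsilon}).$$

We have $\mathbb E_je^2=(1+\mathcal V)b^2\big(\operatorname{tr}G_j^2-\sum_a(G_j)_{aa}^2\big)$. By Proposition 4.1 and Cauchy's formula in $t$, both $\operatorname{tr}G_j^2$ and $\sum_a(G_j)_{aa}^2$ are within $O(n^{-1-\varepsilon})$ of deterministic functions. Those functions are holomorphic and $O(1/n)$ in the $cn$-neighbourhood of $nJ$. In the same neighbourhood, $\log(1+d_j)$ is holomorphic, with mean and second moment $O(1/n)$.

Summing conditional means and martingale differences separately in (5.1), we obtain
$$\Xi=\operatorname{Im}\sum_je_j+\operatorname{Im}U(z)+O_{L^2}(K^{3/2}n^{-\varepsilon}),$$
where $U$ is holomorphic and bounded in $L^2$ on that neighbourhood. The last two terms contribute $O(1)$ to $\int g'\,\Xi$, by (3.3) and the bound on $K$.

The first term is a martingale. Its contribution has second moment at most
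$$C\sum_j\mathbb E\Big\|\int g'\,bG_j\,dx\Big\|_2^2 .$$
Put $m_1=nK^{\tau-1}$. If $n-j>m_1$, then $bG_j$ is holomorphic within distance $cm_1$ of $nJ+\mathrm i\eta$, with $\|bG_j\|_2\le C\sqrt n/m_1$. By (3.3), these indices contribute $O(1)$ in total.

If $n-j\le m_1$, then (2.4), the Cauchy–Schwarz inequality and (4.3) give, w.o.p.,
$$\Big\|\int g'\,bG_j\,dx\Big\|_2^2\le C\sum_i\Big(\int\frac{|g'(x)|\,dx}{|\mu_i-x|+\eta}\Big)^2\le C(\log K)^2\|g'\|_2^2 .$$
These indices contribute $O(K^{1+\tau}\log^2K)$. This proves the proposition in the low range. ∎

## 6. Proof of Proposition 3.2 (intermediate frequencies)

From now on $K>n^{10^{-5}}$. We write $U\lesssim V$ for $|U|\le Cn^{C'\varepsilon}V$, where $C'$ is an absolute constant. Since $\varepsilon$ may be taken arbitrarily small, it suffices to obtain bounds $\lesssim K^{1/2}$.

In this section $K\le n\nu^{100}$. Put $\ell=\max(\eta,1)$. By (3.3), the deterministic term in (3.2) is negligible. It remains to bound $F(W_n)$, where
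$$F(W)=\int g(x)\operatorname{tr}BG_W(z,0)\,dx .$$

### 6.1. Averaging over Gaussian columns

Let $W$ be Hermitian, and real in the real case. Let $Y$ consist of $m$ independent Gaussian columns. Put $\Lambda_z=W-zB$ and
$$\mathcal A_z(t)=t-m\log t+\log\det(\Lambda_z+t),$$
$$D=(\Lambda_w+t)^{-1}\Lambda_w,\qquad G_s=(\Lambda_z+s)^{-1}.$$

**Lemma 6.1.** *For $\operatorname{Im}z>0$, let $Z(w,z)=\mathbb E\big[\det(\Lambda_w+YY^*)/\det(\Lambda_z+YY^*)\big]$. In the complex case,*
$$Z=\frac1{2\pi\mathrm i}\oint\frac{dt}t\int_0^\infty e^{\mathcal A_w(t)-\mathcal A_z(s)}\,\mathcal P\,ds,\qquad\mathcal P=1+\operatorname{tr}DG_s .$$
*In the real case,*
$$Z=\frac1{8\pi\mathrm i}\oint\frac{dt}t\iint_{0<s_1<s_2}\frac{s_2-s_1}{\sqrt{s_1s_2}}\,e^{\mathcal A_w(t)-\frac12\mathcal A_z(s_1)-\frac12\mathcal A_z(s_2)}\,\mathcal P\,ds_1ds_2,$$
$$\mathcal P=(1+\operatorname{tr}DG_{s_1})(1+\operatorname{tr}DG_{s_2})-\operatorname{tr}DG_{s_1}DG_{s_2}.$$
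*The $t$-contour winds once around zero, and $\det(\Lambda_w+t)\mathcal P$ is a polynomial in $t$.*

*Proof.* Put $H=\Lambda_z+YY^*$. Write $\det(\mathrm iH)^{-1}$ as a Gaussian integral. In the complex case we integrate $e^{-\mathrm i\Phi^*H\Phi}$ over $\Phi\in\mathbb C^N$. In the real case we integrate $e^{-\frac{\mathrm i}2\operatorname{tr}\Phi^*H\Phi}$ over $\Phi\in\mathbb R^{N\times2}$. Let $q=\Phi^*\Phi$.

For fixed $\Phi$, each column of $Y$ carries a complex Gaussian weight. Its mass is $(1+\mathrm iq)^{-1}$ in the complex case and $\det(1+\mathrm iq)^{-1/2}$ in the real case. Its normalized second moment is $\mathcal C=(1+\mathrm i\Phi\Phi^*)^{-1}$. A determinant is affine in each rank one summand. The normalized mean of $\det(\Lambda_w+YY^*)$ is therefore
$$(1+\partial_t)^m\det(\Lambda_w+t\mathcal C)\big|_{t=0}=\frac{m!}{2\pi\mathrm i}\oint\frac{e^t}{t^{m+1}}\det(\Lambda_w+t)\frac{\det(1+\mathrm i\Phi^*D\Phi)}{\det(1+\mathrm iq)}\,dt .$$

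In the complex case, use $m!(1+\mathrm iq)^{-m-1}=\int_0^\infty s^me^{-s-\mathrm isq}ds$.

In the real case, use $\det(1+\mathrm iq)^{-(m+2)/2}=\mathbb Ee^{-\frac{\mathrm i}2\operatorname{tr}\sigma q}$, where $\sigma$ is a $2\times2$ Wishart matrix with $m+2$ degrees of freedom. Its ordered eigenvalues have density
$$(4\,m!)^{-1}(s_2-s_1)(s_1s_2)^{(m-1)/2}e^{-(s_1+s_2)/2},$$
and a rotation of $\Phi$ diagonalizes it.

The columns of $\Phi$ now have independent Gaussian weights with second moments $-\mathrm iG_{s_k}$. By Wick's formula, the mean of $\det(1+\mathrm i\Phi^*D\Phi)$ is $\mathcal P$. ∎

**Lemma 6.2.** *Let $\nu^2\ell\le m\le n/\nu$, and let $W$ be good, with $n-m$ columns. For $z\in nJ+\mathrm i\eta$,*
$$\mathbb E\operatorname{tr}BG_{W+YY^*}(z,0)=\mathfrak a(z)+\mathfrak b_W(z)+O(e^{-cm}).$$
*The function $\mathfrak a$ is holomorphic and $O(n^C)$ within distance $cm$ of $nJ$. Moreover $\mathfrak b_W(z)\lesssim e^{-c\eta}m^{-1/2}$.*

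*Proof.* The left side equals $-\partial_wZ(w,z)$ at $w=z$. We compute it by Cauchy's formula on the circle $|w-z|=1/\log n$. Put
$$t_-=mb(z),\qquad t_+=m\overline{b(\bar z)},\qquad h_0=m/\log^2n .$$

*The phase.* For $|t|\le Cm$ and $\operatorname{Im}t\le-h_0$, Proposition 4.1 gives
$$\mathcal A_z'(t)=\frac m{t_-}-\frac mt+O\Big(\frac{|t-t_-|}n+\frac\nu{|\operatorname{Im}t|}\Big).\tag{6.1}$$
By conjugation, the same holds with $t_+$ when $\operatorname{Im}t\ge h_0$. Writing $t=vt_\pm$ in the corresponding half-plane, we get
$$\mathcal A_z(t)-\mathcal A_z(t_\pm)=m(v-1-\log v)+o(m).\tag{6.2}$$
Where $|\operatorname{Im}t|\ge cm$, the error improves to $o(m|v-1|^2)+O(\nu|v-1|)$. By (4.3), the resolvents at all these points have trace norm $O(\log n)$. Thus $\mathcal A_w-\mathcal A_z=O(1)$ there.

For real $z$, the numbers $\mathcal A_z(t_+)$ and $\mathcal A_z(t_-)$ have the same real part. The derivative of $\operatorname{Re}(\mathcal A_z(t_+)-\mathcal A_z(t_-))$ with respect to $\operatorname{Im}z$ is
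$$\operatorname{Im}\operatorname{tr}B\big(G_W(z,t_+)-G_W(z,t_-)\big)+o(1)\le-c .$$
Consequently
$$\operatorname{Re}\big(\mathcal A_z(t_+)-\mathcal A_z(t_-)\big)\le-c\eta.\tag{6.3}$$

*The contours.* Let $t$ run over the lower half-circle through $t_-$ and the upper half-circle through $t_+$, both centred at zero and joined along the real axis. Let each $s$ run along the segment from $0$ to $C_1t_-$, where $C_1$ is large, and then vertically downwards. In the real case $s_1$ precedes $s_2$ on this path. The deformation is allowed because $\Lambda_z+s$ is invertible in the lower half-plane and $N\gg m$.

By Proposition 4.1 and (4.3), on the vertical part
$$\operatorname{Im}\operatorname{tr}G_s\ge c\min(1,n/|s|)\ge2m/|s|.$$
So $\operatorname{Re}\mathcal A_z$ increases along it at rate at least $m/|s|$.

Next consider points with $|\operatorname{Im}t|\le h_0$. The singular values $\sigma_i$ of $\Lambda_w+t$, and those of $\Lambda_z+\operatorname{Re}t-\mathrm ih_0$, are within $Ch_0$ of those of $\Lambda_x+\operatorname{Re}t$. By (4.3),
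$$\prod_i\max(\sigma_i,1)=e^{O(h_0\log n)}\,|\det(\Lambda_z+\operatorname{Re}t-\mathrm ih_0)|,$$
and $h_0\log n=o(m)$. Up to a factor $n^C$, this product bounds $\det(\Lambda_w+t)\mathcal P$, which is a combination of minors of codimension at most two. The same comparison applies to $|\det(\Lambda_z+s)|$ when $-h_0\le\operatorname{Im}s\le0$, since its singular values are at least $c\eta$.

Together with (6.2) and (6.3), these bounds show that the integral is $O(e^{-cm})$ outside the two regions
$$t=t_\pm e^{\mathrm i\phi},\quad|\phi|\le c,\qquad s_k\in[\tfrac12,2]\,t_-\quad\text{for all }k.$$

*The two saddles.* Let $\mathfrak a$ be the contribution of the region with sign $-$. On its parametrized arcs, (6.1) remains valid for $|\operatorname{Im}z|\le c'm$. Thus $\mathfrak a$ is holomorphic and polynomially bounded there.

Let $\mathfrak b_W$ be the contribution of the region with sign $+$. Put $\Delta=|t-t_+|+\sum_k|s_k-t_-|$. Since $\nu\le\sqrt m$, the exponential factor is at most $Ce^{-c\eta-c\Delta^2/m}$. When $w=z$,
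$$1+\operatorname{tr}DG_s=\frac{t\mathcal A_z'(t)-s\mathcal A_z'(s)}{t-s}=O\Big(\frac{\nu+\Delta}m\Big),$$
because $|t-s|\ge cm$. Moving $w$ to the circle changes this by $O(1/m)$, by (2.3). Also $\operatorname{tr}DG_{s_1}DG_{s_2}=O(1/m)$.

Let $d\mathfrak m$ denote the integration measure in Lemma 6.1, including every factor except $\mathcal P$. In both cases Gaussian integration over this region gives
$$\int(|\mathcal P|+m^{-1})\,|d\mathfrak m|\le Ce^{-c\eta}m^{-1/2}.\tag{6.4}$$
Cauchy's formula in $w$ costs a further factor $\log n$. ∎

The bound (6.4) also holds for good $W$ with $n-m-1$ columns, since $b_{n-m-1}-b_{n-m}=O(1/n)$.

### 6.2. The effect of one column

Fix a good $W$ with at least $(1-c)n$ columns, and let $1\le\rho\le n$. Call a matrix $A$ *localized at $(x,\rho)$* if, for all $a,c,i$,
$$A_{ac}\lesssim n^{-1},\qquad\|Ae_a\|+\|A^*e_a\|\lesssim(n\rho)^{-1/2},$$
$$\|u_i^*R^{-1/2}A\|+\|AR^{-1/2}u_i\|\lesssim(|\mu_i-x|+\rho)^{-1}.$$

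**Lemma 6.3.** *Let*
$$H(\xi)=\int\Psi_\omega(\xi^*A_{\omega,1}\xi,\dots,\xi^*A_{\omega,d}\xi)\,\mu(d\omega),$$
*where $d\le C$ and the derivatives of $\Psi_\omega$ of order at most three are $\lesssim1$. Suppose that the $A_{\omega,k}$ are localized at $(x_\omega,\rho)$. Suppose also that the image of the positive measure $\mu$ under $\omega\mapsto x_\omega$ has a density $\varphi$ supported in $nJ$. Then, for a light column $\xi$ and a Gaussian column $\gamma$,*
$$\mathbb EH(\xi)-\mathbb EH(\gamma)\lesssim\rho^{-1/2}\|\varphi\|_2,\qquad\operatorname{Var}H(\xi)\lesssim\|\varphi\|_2^2 .$$

*Proof.* Adding $\sigma e_a$ to a vector $y$ changes $y^*Ay$ by $\Delta_1+\Delta_2$, where
$$\Delta_1=\bar\sigma(Ay)_a+\sigma(y^*A)_a,\qquad\Delta_2=|\sigma|^2A_{aa}.$$
For the vectors $y$ used below, $(Ay)_a$ and $(y^*A)_a$ have $L^4$ norms $\lesssim(n\rho)^{-1/2}$.

For the first bound, replace the entries one at a time. Take $y_a=0$ and let $\sigma$ be the entry being replaced. The increment of $\Psi$ equals
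$$\Psi'[\Delta_1+\Delta_2]+\tfrac12\Psi''[\Delta_1,\Delta_1]$$
up to an error $\lesssim|\Delta_1|^3+|\Delta_1\Delta_2|+|\Delta_2|^2$. The mean of this error is $\lesssim n^{-1}(n\rho)^{-1/2}$, and so is the effect of the mismatch in the first two moments. Sum over $a$ and use $\|\varphi\|_1\le C\sqrt n\|\varphi\|_2$.

For the second bound, use the Efron–Stein inequality with $y=\xi$ and $\sigma=\xi_a'-\xi_a$. By symmetry we may restrict to $|\xi_a|\le|\xi_a'|$. Then $|\sigma|\le2|\xi_a'|$, and this bound is independent of $\xi$. The increment of $\Psi$ is $\Psi'[\Delta_1]$ up to an error $\lesssim|\Delta_1|^2+|\Delta_2|$. These errors contribute $\lesssim\|\varphi\|_1^2/n$ in total.

The linear terms contribute at most $C\,\mathbb E\|\nabla H(\xi)\|^2$. The gradient is an integral of the vectors $A\xi$ and $A^*\xi$, with coefficients $\lesssim1$. Apply $R^{-1/2}$, expand in the basis $(u_i)$ and use Minkowski's inequality. This gives
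$$\mathbb E\|\nabla H\|^2\lesssim\sum_i\Big(\int\frac{\varphi(x)\,dx}{|\mu_i-x|+\rho}\Big)^2\lesssim\|\varphi\|_2^2,$$
where the last step uses the Cauchy–Schwarz inequality and (4.3). ∎

### 6.3. End of the proof in the intermediate range

Condition on the heavy columns and place them first. Let $F_m(W)=\mathbb EF(W+YY^*)$, where $Y$ has $m$ Gaussian columns, and put $m_1=\lfloor n/\nu\rfloor$. Then
$$F(W_n)=F_{m_1}(W_{n-m_1})+\sum_{m<m_1}\big[H_m(\xi_{n-m})-\mathbb E_\gamma H_m(\gamma)\big],\tag{6.5}$$
where $H_m(\xi)=F_m(W_{n-m-1}+\xi\xi^*)$. Each summand is a martingale difference plus a conditional mean, and Lemma 6.3 will bound both.

For $m\ge\nu^2\ell$, the term $\mathfrak a$ of Lemma 6.2 has a negligible integral against $g$, by (3.3). So for good $W$ with $n-m$ columns, $F_m(W)=\int g\,\mathfrak b_W\,dx$ up to a negligible error. In particular, the first term of (6.5) is $\lesssim e^{-c\eta}\|g\|_2$ w.o.p.

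*The terms with $m<\nu^2\ell$.* Fix the $m$ Gaussian columns as well, and let $W$ be the resulting matrix with $n-1$ columns. It is good w.o.p. With $G=G_W(z,0)$,
$$F(W+\xi\xi^*)=F(W)-\int\frac{g(x)}\ell\,\frac{\xi^*(\ell GBG)\xi}{1+\xi^*G\xi}\,dx .$$
If $\eta\ge C\nu$, then $G$ and $\ell GBG$ are localized at $(x,\ell)$, by Proposition 4.1, (2.3) and (2.4). By (4.1), both quadratic forms and the inverse of the denominator are $\lesssim1$ w.o.p.

The same conclusions hold for $\nu^{-100}\le\eta<\eta':=C\nu$. Indeed, apply to $R^{1/2}WR^{1/2}-x$ the scalar inequalities
$$\Big|\frac1{\lambda-\mathrm i\eta}-\frac1{\lambda-\mathrm i\eta'}\Big|\le\frac{\eta'}\eta\operatorname{Im}\frac1{\lambda-\mathrm i\eta'},\qquad\operatorname{Im}\frac1{\lambda-\mathrm i\eta}\ge\frac\eta{\eta'}\operatorname{Im}\frac1{\lambda-\mathrm i\eta'}.$$

We may therefore cut the quotient off smoothly, at negligible cost, and apply Lemma 6.3 with $\rho=\ell$ and $\varphi=|g|/\ell$. Its bounds survive averaging over the Gaussian columns, by Jensen's inequality. There are $\lesssim\ell$ such terms. Their variances sum to $\lesssim\|g\|_2^2/\ell$, and their conditional means sum to $\lesssim\ell^{-1/2}\|g\|_2$.

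*The terms with $m\ge\nu^2\ell$.* Let $W=W_{n-m-1}$, and consider the integral defining $\mathfrak b_{W+\xi\xi^*}$. Adding $\xi\xi^*$ multiplies each determinant by a factor $1+\xi^*G\xi$, where $G$ is $G_W(w,t)$ or $G_W(z,s_k)$. W.o.p. these factors are bounded and stay at distance at least $c$ from the real axis.

By the Sherman–Morrison formula and $D=1-tG_W(w,t)$, the factor $\mathcal P$ changes by $m^{-1}$ times a polynomial with bounded coefficients. Its variables are the inverses of these factors and a bounded number of forms $\xi^*A\xi$. Each $A$ is $m^{p-1}$ times a product of $p$ such resolvents, with $p$ bounded. These matrices are localized at $(x,m)$, and their forms are bounded w.o.p.

After a smooth cutoff, (6.4) shows that Lemma 6.3 applies with $\rho=m$ and $\varphi\lesssim e^{-c\eta}m^{-1/2}|g|$. The $m$th variance is $\lesssim e^{-2c\eta}\|g\|_2^2/m$. The $m$th conditional mean is $\lesssim e^{-c\eta}\|g\|_2/m$. Summing either bound over $m$ costs only a logarithm.

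Altogether $\|F(W_n)\|_{L^2}\lesssim\ell^{-1/2}\|g\|_2\le CK^{1/2}$. ∎

## 7. Proof of Proposition 3.2 (high frequencies)

Throughout this section $r=\lfloor\nu^{12}\rfloor$.

### 7.1. Characteristic functions of quadratic forms

**Lemma 7.1.** *Let $\xi$ have i.i.d. entries distributed as $X$ conditioned on $|X|\le n^{1/3}$. Let $r^4\le\alpha\le nr^{-5}$. Let $A$ be Hermitian, and real in the real case. Suppose that $|A_{ac}|\le C\alpha/n$ for all $a,c$, and that $A$ has $r$ singular values at least $c\alpha/r$. Then, for every real-valued real-linear form $\lambda$,*
$$\big|\mathbb Ee^{\mathrm i(\xi^*A\xi+\lambda(\xi))}\big|\le e^{-c'r}.$$

*Proof.* Put $p=r^{-5}\min(1,n/\alpha^2)$, so that $pn\ge r^5$ and $p\alpha^2\ge r^3$. Write the entry law as $(1-p)P_0+pP_1$, where $P_1$ is the law of $X$ conditioned on a large fixed ball. By A-1 and A-3, both characteristic functions satisfy $|\hat P_i(v)|\le e^{-c|v|^2}$ for $|v|\le c$. Here $v$ is real or complex according to the case.

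Let $E$ be the random set of coordinates drawn from $P_1$. Given $E$, apply the Cauchy–Schwarz inequality so as to duplicate these coordinates. Put $w_a=\mathbf 1_{a\in E}(\xi_a-\xi_a')$. Then
$$\big|\mathbb Ee^{\mathrm i(\xi^*A\xi+\lambda(\xi))}\big|^2\le\mathbb E\prod_{a\notin E}\big|\hat P_0(2(Aw)_a)\big|.\tag{7.1}$$
The $w_a$ are independent, symmetric and bounded, with variance $O(p)$. By Bernstein's inequality, outside an event of probability $Cne^{-cr}$,
$$|E|\le2pN,\qquad\max_a|(Aw)_a|^2\le Crp\alpha^2/n=o(1).$$
Put $\theta=r^2/(p\alpha^2)\le1/r$. Outside the same event, $\theta\sum_{a\in E}|(Aw)_a|^2\le Cpr^3\le1$. Hence (7.1) is at most $Cne^{-cr}+C\,\mathbb Ee^{-\theta\|Aw\|^2}$.

Let $\gamma$ have independent standard normal real coordinates, in $\mathbb R^N$ or $\mathbb C^N$. Then
$$\mathbb Ee^{-\theta\|Aw\|^2}=\mathbb E_\gamma\prod_a\Big(1-p+p\big|\hat P_1\big(\sqrt{2\theta}(A\gamma)_a\big)\big|^2\Big).$$
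Each $\sqrt\theta(A\gamma)_a$ has variance at most $Cr^2/(pn)\le Cr^{-3}$. Up to an error $e^{-r}$, the last expression is therefore at most $\mathbb Ee^{-c\theta p\|A\gamma\|^2}$. Since $\theta p=r^2/\alpha^2$, the assumption on the singular values bounds this by $(1+c)^{-r/2}$. ∎

### 7.2. Decorrelation of distant windows

Fix a smooth partition of unity $\sum_{l\in\mathbb Z}\omega(x-l)=1$, with $\omega\ge0$ supported in $[-1,1]$. For a function $\mathsf f$, put $\mathsf f_l=\mathsf f\,\omega(\cdot-l)$ and $Z_l=\operatorname{tr}\mathsf f_l(\mathsf S)$.

**Lemma 7.2.** *Let $\nu^{100}\le k\le n\nu^{-100}$. Suppose that $|\mathsf f|\le1$ and that $\hat{\mathsf f}$ is supported in $k/2\le|\alpha|\le2k$. Then $\mathbb EZ_l$ is negligible for $l\in nJ$. So is $\mathbb EZ_lZ_{l'}$, for $l,l'\in nJ$ with $|l-l'|\ge r^2$.*

*Proof.* Among the last $\lfloor\nu^4\rfloor$ columns, w.o.p. at most $n^\varepsilon$ have an entry larger than $n^{1/3}$. Let $Y$ consist of the others, and let $m\sim\nu^4$ be their number. Condition on all columns outside $Y$. Their matrix $W$ is good w.o.p., and the columns of $Y$ are independent and as in Lemma 7.1.

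Let $(\mu_i,u_i)$ be the eigenpairs of $\mathsf S'=R^{1/2}WR^{1/2}$. Put $v_i=R^{1/2}u_i$, $V=R^{1/2}Y$, and
$$G(z)=\sum_i\frac{v_iv_i^*}{\mu_i-z},\qquad\Gamma(z)=Y^*G(z)Y,\qquad\mathsf S_\sigma=\mathsf S'+\frac{VV^*}{1+\sigma}.$$
Call $i$ *near* if $|\mu_i-l|\le C_0\nu$, and *far* otherwise. There are $O(\nu)$ near indices. For $|x-l|\le1$, let $G^{\rm far}(x)$ be the sum over the far indices.

With $z_0=l+\mathrm iC_0\nu$, the matrix $G^{\rm far}(x)-\operatorname{Re}G(z_0)$ lies between $\pm C\operatorname{Im}G(z_0)$. By Proposition 4.1, the entries of $G^{\rm far}(x)$ are therefore $O(1/n)$. Likewise $|v_i(a)|^2\le C\nu/n$ for near $i$.

By (4.1), w.o.p. $\|\Gamma(z_0)\|\le Cm$ and $\operatorname{Im}\Gamma(l+\mathrm im^4)\ge c$. Moreover $v_i^*YY^*v_{i'}-mv_i^*v_{i'}\prec\sqrt m$ for near $i,i'$. It follows that, w.o.p.,
$$\operatorname{Im}\Gamma(z)\ge cm^{-4}\operatorname{Im}z\qquad(|\operatorname{Re}z-l|\le1,\ 0<\operatorname{Im}z\le1),\tag{7.2}$$
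$$\|Y^*G^{\rm far}(x)Y\|+\|(\mathsf S'-x)_{\rm far}^{-1}V\|\le Cm,\qquad\|V^*u^{\rm near}\|\ge\|u^{\rm near}\|.\tag{7.3}$$
Here $u^{\rm near}$ is any vector in the span of the near $u_i$.

Let $n_-$ count negative eigenvalues. For real $\sigma$, define
$$Z_l(\sigma)=\operatorname{tr}\mathsf f_l(\mathsf S')+\int\mathsf f_l'(x)\,n_-(1+\sigma+\Gamma(x))\,dx .$$
By the inertia formula for Schur complements, $Z_l(\sigma)=\operatorname{tr}\mathsf f_l(\mathsf S_\sigma)$ when $\sigma>-1$. In particular $Z_l(0)=Z_l$.

Choose a real even Schwartz function $\chi$ whose Fourier transform equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\chi_T=T\chi(T\cdot)$ and $Z_l^T=\int Z_l(\sigma)\chi_T(\sigma)\,d\sigma$. We use the two values $T_1=r^5$ and $T_2=nr^{-6}$.

*Step 1: $Z_l-Z_l^{T_2}$ is negligible w.o.p.* For $|\sigma|\le\frac12$,
$$\operatorname{tr}(\mathsf S_\sigma-z)^{-1}=\operatorname{tr}(\mathsf S'-z)^{-1}-\operatorname{tr}\Gamma'(z)(1+\sigma+\Gamma(z))^{-1}.$$
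By (7.2), each derivative in $\sigma$ costs a factor $O(m^4/\operatorname{Im}z)$. We also have $\|\mathsf f_l^{(p)}\|_\infty\le C_pk^p$. The Helffer–Sjöstrand formula, of sufficiently high order and cut off at height $1/k$, gives
$$|\partial_\sigma^pZ_l(\sigma)|\le C_pn^C(km^4)^p .$$
All moments of $\chi$ of positive order vanish, and $km^4/T_2\le C\nu^{-12}$. Taylor's formula proves the claim.

*Step 2: $Z_l^{T_1}$ is negligible w.o.p.* Write $\pi n_-(1+\sigma+\Gamma)=\operatorname{Im}\operatorname{tr}\log(1+\sigma+\mathrm i0+\Gamma)$. Since $\chi$ is entire, we can shift the $\sigma$-contour upwards. The determinant identity for $\mathsf S_\sigma$ then gives
$$Z_l^{T_1}=\frac1\pi\operatorname{Im}\int_{\mathbb R+\mathrm i/T_1}\chi_{T_1}(\sigma)\int\mathsf f_l'(x)\log\det(\mathsf S_\sigma-x)\,dx\,d\sigma .$$
The part with $|\operatorname{Re}\sigma|>\frac12$ is negligible. On the rest we claim that
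$$\|(\mathsf S_\sigma-x)^{-1}\|\le Cm^2T_1.\tag{7.4}$$
Indeed, suppose that $\|u\|=1$ and $\|(\mathsf S_\sigma-x)u\|=\delta$. The imaginary part of the quadratic form gives $\|V^*u\|^2\le CT_1\delta$. Solving for the far component of $u$ and using (7.3), we get
$$\|u^{\rm far}\|+\|V^*u^{\rm far}\|\le Cm(\delta+\|V^*u\|).$$
The last bound in (7.3) now gives $1\le Cm(\delta+\sqrt{T_1\delta})$, which proves (7.4).

Thus the $p$th $x$-derivative of the log-determinant is at most $C_pn(m^2T_1)^p$. The function $\mathsf f$ is $k^{-p}$ times the $p$th derivative of a function bounded by $C_p$. Since $m^2T_1/k\le C\nu^{-32}$, repeated integration by parts proves the claim.

*Step 3: the remaining frequencies.* By Steps 1 and 2, w.o.p. and up to a negligible error,
$$Z_l=Z_l^{T_2}-Z_l^{T_1}=\int\mathsf f_l'(x)\operatorname{tr}\vartheta(\Gamma(x))\,dx .$$
Here $\vartheta$ is a Schwartz function with $|\vartheta|\le C$ and $|\vartheta'|\le CT_2$. Its Fourier transform is supported in $T_1/2\le|\alpha|\le T_2$.

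Fix a large $D$. It suffices to show that $\mathbb E\Phi=O(n^{-D})$, where
$$\Phi=\operatorname{tr}\vartheta(\Gamma(x))\operatorname{tr}\vartheta(\Gamma(x')),\qquad|x-l|\le1,\quad|x'-l'|\le1.$$
We may assume that $x$ and $x'$ are at distance at least $n^{-D}$ from every $\mu_i$, since the excluded set has measure $O(n^{1-D})$. Constants in the rest of this step may depend on $D$. The far indices for $x'$ are defined relative to $l'$.

Regard $\Phi$ as a function of $(a,a',y)$. The vectors $a,a'\in\mathbb R^m$ are the diagonals of $Y^*G^{\rm far}(x)Y$ and $Y^*G^{\rm far}(x')Y$. The vector $y$ lists the real and imaginary parts of their off-diagonal entries, and of the entries of $v_i^*Y$ for $i$ near $l$ or $l'$. There are $O(m^2)$ variables, all bounded by $n^C$. On this range of $y$, the function $\Phi$ is $n^C$-Lipschitz in $y$, uniformly in $a,a'$.

For Hermitian $Q$, Trotter's formula shows that $a\mapsto\operatorname{tr}e^{\mathrm i\alpha(\operatorname{diag}a+Q)}$ has Fourier support in $\alpha$ times the standard simplex. Hence the frequencies $(\alpha_j,\alpha_j')$ of $\Phi$ in the variables $(a,a')$ satisfy
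$$\max_j\max(|\alpha_j|,|\alpha_j'|)\le T_2,\qquad\Big|\sum_j\alpha_j\Big|\ge T_1/2 .$$

Extend $\Phi$ periodically in $y$ by reflection, and replace it by a Fejér mean of degree $n^{C}$ in each coordinate of $y$. Then multiply by $(\sin u/u)^2$ at $u=a_j/n^{C}$ and at $u=a_j'/n^{C}$, for every $j$. For large enough $C$, these two operations change $\Phi$ by $O(n^{-D})$ on the range of the variables. They move each frequency in $(a,a')$ by at most $1/n$.

The result is a superposition of exponentials in $(a,a',y)$, with total mass at most $n^{Cm^2}$. For each exponential, choose $j$ with $|\alpha_j|\ge T_1/(3m)$ and freeze all the other columns of $Y$. Every coordinate of $y$ is then an affine function of the $j$th column. The quadratic part of the phase has matrix
$$A=\alpha_jG^{\rm far}(x)+\alpha_j'G^{\rm far}(x').$$
Put $\alpha=\max(|\alpha_j|,|\alpha_j'|)$, which lies in $[r^4,nr^{-5}]$. The entries of $A$ are $O(\alpha/n)$.

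Consider the energy, $x$ or $x'$, that carries the larger coefficient. By (4.3), at least $r$ of its far eigenvalues lie within distance $Cr$ of it. They are at distance at least $r^2/2$ from the other energy. The matrix $R^{-1/2}AR^{-1/2}$ is diagonal in the basis $(u_i)$, so $A$ has $r$ singular values at least $c\alpha/r$.

Lemma 7.1 now gives
$$|\mathbb E\Phi|\le Cn^{-D}+n^{Cm^2}e^{-cr}=O(n^{-D}),$$
because $r\sim m^3$. The same argument with a single factor treats $\mathbb EZ_l$. ∎

### 7.3. End of the proof

Let $K>n\nu^{100}$. Put $k=K/n$ and $\mathsf f(x)=f_K(x/n)$, so that $\|\mathsf f\|_2^2=n$ and $\|\mathsf f\|_\infty^2\le CK$. The density of $\mathcal F_n$ is uniformly analytic on $J$. By (3.1) and integration by parts, $N\int f_K\,d\mathcal F_n=O(1+K^{-1}\|f\|_2)$. By (3.1) again, eigenvalues of $S_n$ outside a fixed small neighbourhood of $I$ contribute $O(K^{-1}\|f\|_2)$.

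For a partition of $\mathbb R$ into intervals $\Delta$ of a common length at least $1/k$,
$$\sum_\Delta\sup_\Delta\mathsf f^2\le k\|\mathsf f\|_2^2+2\|\mathsf f\|_2\|\mathsf f'\|_2\le CK.\tag{7.5}$$

Suppose first that $k\le n\nu^{-100}$. By (4.3), w.o.p. $Z_l\lesssim\sup_{[l-1,l+1]}|\mathsf f|$ for all $l\in nJ$. Lemma 7.2 disposes of the pairs with $|l-l'|\ge r^2$. Therefore (7.5) gives
$$\mathbb E\Big|\sum_{l\in nJ}Z_l\Big|^2\le Cr^2\sum_{l\in nJ}\mathbb EZ_l^2+O(1)\lesssim K .$$

Finally suppose that $k>n\nu^{-100}$, and put $k_0=n\nu^{-100}/4$. Choose a nonnegative Schwartz function $\zeta$ that is at least one on $[0,1]$ and has Fourier support in $[-1,1]$. Let $x/n$ lie in the small neighbourhood of $I$, and decompose $k_0\zeta(k_0(\cdot-x))$ dyadically in frequency.

The part with frequencies below $C\nu^{100}$ has expected trace $\lesssim1$, by (4.3). Each remaining piece has negligible expected trace, by Lemma 7.2 and its rapid decay outside $nJ$. Hence the expected number of eigenvalues of $\mathsf S$ in $[x,x+1/k_0]$ is $\lesssim1/k_0$.

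Sum over the eigenvalues $\lambda_i$ of $\mathsf S$ with $\lambda_i/n$ in that neighbourhood. The Cauchy–Schwarz inequality and (7.5) give
$$\mathbb E\Big|\sum_i\mathsf f(\lambda_i)\Big|^2\le N\,\mathbb E\sum_i\mathsf f(\lambda_i)^2\lesssim\frac N{k_0}K\lesssim K .$$
This completes the proof of Proposition 3.2, and hence of Theorems 1 and 2. ∎
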